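\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Divisibility of character values by large prime powers]{Almost all entries in the character table of the symmetric group are multiples of a very large power of any given prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
For any fixed prime $q$, we show that all but a proportion $\exp(-N^{1/(2q)-o(1)})$ of the entries in the character table of $S_N$ are divisible by $q$ at least $N^{1/(2q)-o(1)}$ times. Our bound is uniform in $q$, and is nontrivial for primes up to $(\frac14-o(1))\log N/\log\log N$. This strengthens theorems of Peluse and Soundararajan.
\end{abstract}

\section{Introduction}\label{sec1}

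The character table of $S_N$ has $p(N)^2$ integer entries, where $p(N)$ is the number of partitions of $N$. Guided by computations, Miller~\cite{Mi1,Mi2} conjectured that any fixed prime, and later that any fixed prime power, divides almost all of these entries as $N\to\infty$. Particular columns were treated by McKay~\cite{McK}, Gluck~\cite{Gl}, Ganguly, Prasad and Spallone~\cite{GPS}, and Morotti~\cite{Mo}, and Peluse~\cite{Pe} settled the conjecture for the primes up to $13$. Peluse and Soundararajan then established both conjectures. They showed in~\cite{PS1} that for primes $q\le \log N/(\log\log N)^2$, the proportion of entries not divisible by $q$ is $O(N^{-1/(12q)})$. They showed in~\cite{PS2} that for prime powers $q^r\le 10^{-3}\log N/(\log\log N)^2$, the proportion not divisible by $q^r$ is $O(\exp(-(\log\log N)^2))$. These are the strongest results known to us; the second was recently extended to wreath products by Barman and Mahatab~\cite{BM}.

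In this paper we improve the size of the exceptional set, the power of the prime, and the range of primes, all at once.

\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ with the following property. Let $N$ be large, let $q$ be any prime, and put
\[
Y_q=\frac{N^{\frac1{2q}}}{(\log N)^{2-\frac1q}}.
\]
The number of entries in the character table of $S_N$ that are not divisible by $q^{\lceil cY_q\rceil}$ is
\[
O\big(p(N)^2\exp(-cY_q)\big).
\]
In particular, for any fixed $0<\epsilon<\frac14$, almost all entries are multiples of $Q!$, where
\[
Q=\Big\lfloor\Big(\frac14-\epsilon\Big)\frac{\log N}{\log\log N}\Big\rfloor.
\]
\end{theorem}

For a fixed prime $q$, the power saving of~\cite{PS1} thus becomes a saving of $\exp(-N^{1/(2q)-o(1)})$, and the exponent $r\ll\log\log N$ permitted in~\cite{PS2} becomes $N^{1/(2q)-o(1)}$. The theorem is nontrivial as soon as $(\log N)/q-4\log\log N\to\infty$. For the prime $2$ there is a further source of divisibility, which gives a little more.

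\begin{theorem}\label{thm2}
For $q=2$, the first assertion of Theorem~\ref{thm1} holds with $Y_2$ replaced by
\[
\frac{N^{\frac14}}{\log N\sqrt{\log\log N}}.
\]
\end{theorem}

We conjecture that the exponent $1/(2q)$ and the constant $\frac14$ in Theorem~\ref{thm1} are both best possible, but we do not prove this. Showing that the range of primes is best possible would in particular show that a positive proportion of the entries are nonzero. This is open (see~\cite{PS3}), although Miller and Scheinerman~\cite{MS} conjecture that the proportion of zeros is only about $2/\log N$. We can prove a matching bound for the mechanism behind the results of~\cite{Pe,PS1,PS2} and of this paper, namely the presence of large parts that cannot be removed as border strips. Theorem~\ref{thm3} below shows that, for odd $q$, this mechanism produces only $O(Y_q+1/\log N)$ factors of $q$ on average. In particular it almost never applies when $q\ge(\frac14+\epsilon)\log N/\log\log N$.

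\section{Plan of the proof}\label{sec2}

Throughout, $N$ is large, $q$ is a prime, all implied constants are absolute, and
\[
x=\frac{\sqrt{6N}}{\pi}.
\]
Write $\chi^\lambda_\mu$ for the value of the irreducible character indexed by $\lambda$ at a permutation of cycle type $\mu$. The argument of~\cite{PS1}, which builds on~\cite{Mo,Pe}, has two ingredients. Merging $q$ parts of $\mu$ equal to $m$ into one part $qm$ does not change $\chi^\lambda_\mu$ modulo $q$, and $\chi^\lambda_\mu$ vanishes if $\mu$ has a part $t$ while $\lambda$ has no hook of length $t$. There, merging is used to create one large part. We shall create about $Y_q$ large parts and use all of them together.

Say that two positive integers lie in the same \emph{class} if their ratio is a power of $q$. Call $t$ \emph{attainable} from $\mu$ if the parts of $\mu$ in the class of $t$ add up to at least $t$. Equivalently, a part $t$ can be created from $\mu$ by merging and its inverse.

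Let $\Lambda$ be the ring of symmetric functions with integer coefficients. The Schur functions $s_\lambda$ form an orthonormal $\mathbb Z$-basis of $\Lambda$. Let $P_t$ be the $t$-th power sum, and let $P_\mu$ and $P_S$ be the products of the $P_t$ over the parts of a partition $\mu$ and over the elements of a finite set $S$. Then $\chi^\lambda_\mu=\langle P_\mu,s_\lambda\rangle$, and we put
\[
\chi^{\lambda/\kappa}_S=\langle P_Ss_\kappa,s_\lambda\rangle .
\]
By the Murnaghan--Nakayama rule, this is a signed count of the ways of passing from $\kappa$ to $\lambda$ by adding border strips whose lengths are the elements of $S$, taken in any one prescribed order (see~\cite[\S I.7 and Example I.3.11]{Mac}). Call $S$ \emph{removable} from $\lambda$ if $\chi^{\lambda/\kappa}_S\ne0$ for some $\kappa$. This is the same as asking that $\langle P_SG,s_\lambda\rangle\neq0$ for some $G\in\Lambda$, so that subsets of removable sets are removable.

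Our first proposition is a criterion for divisibility by a high power of $q$.

\begin{proposition}\label{prop1}
Let $\lambda$ and $\mu$ be partitions of $N$, and let $T$ be a set of $R$ integers that lie in distinct classes and are attainable from $\mu$. Let $1\le j\le R$. If no $j$-element subset of $T$ is removable from $\lambda$, then $q^{R-j+1}$ divides $\chi^\lambda_\mu$.
\end{proposition}

The case $R=j=1$ is the criterion of~\cite{PS1}. The idea of gaining one factor of $q$ from each of several large parts is due to Peluse and Soundararajan~\cite[Theorem 2.2]{PS2}. To obtain $q^r$, their criterion needs $r$ parts each repeated $q^{r-1}$ times, and needs $\lambda$ to be a core for many linear combinations of these parts. Proposition~\ref{prop1} has neither requirement. It also allows small subsets of $T$ to be removable, which is essential for our error term: a proportion $N^{-O(1)}$ of all $\lambda$ have a first row so long that every individual element of our set $T$ is removable.

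The second proposition, an iterated form of Morotti's bound for partitions that are not $t$-cores~\cite[Lemma 5]{Mo}, shows that a large set of large integers is very rarely removable.

\begin{proposition}\label{prop2}
Let $S$ be a finite set of integers, each at least $\sqrt N$. The number of partitions of $N$ from which $S$ is removable is
\[
O\Big(p(N)\prod_{t\in S}\big(2te^{-t/x}\big)\Big).
\]
\end{proposition}

The third proposition supplies many large attainable integers. For $\sigma>1$ put
\[
W(\sigma)=\mathbb Z\cap\big((\sigma-1)x,\ \sigma x\big],\qquad
\Delta(\sigma)=\frac{x}{\sigma}\exp\Big(-\Big(1-\frac1q\Big)\sigma\Big).
\]
When $\sigma\ge2$, the elements of $W(\sigma)$ lie in distinct classes.

\begin{proposition}\label{prop3}
Let $\log x\le\sigma\le2\log x$. For all but $O(p(N)e^{-\Delta(\sigma)/5})$ partitions $\mu$ of $N$, at least $\Delta(\sigma)/10$ elements of $W(\sigma)$ are attainable from $\mu$.
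\end{proposition}

\begin{proof}[Deducing Theorem~\ref{thm1}]
Take $\sigma=\log x+\log\log x+6$, so that, uniformly in $q$,
\[
\Delta=\Delta(\sigma)\asymp x^{\frac1q}(\log x)^{-2+\frac1q}\asymp Y_q.
\]
Put $R=\lceil\Delta/10\rceil$ and $j=\lceil R/2\rceil$. If $\mu$ is not exceptional in Proposition~\ref{prop3}, choose a set $T\subset W(\sigma)$ of $R$ integers attainable from $\mu$. Each $t\in T$ satisfies
\[
2te^{-t/x}\le2\sigma xe^{1-\sigma}\le4e^{-5}<\tfrac1{16}.
\]
By Proposition~\ref{prop2}, the number of $\lambda$ from which some $j$-element subset of $T$ is removable is
\[
\ll p(N)\binom Rj16^{-j}\le p(N)2^{-R}.
\]
For all other $\lambda$, Proposition~\ref{prop1} shows that $\chi^\lambda_\mu$ is divisible by $q^{R-j+1}$, and $R-j+1>R/2\ge\Delta/20$. The number of pairs $(\lambda,\mu)$ that we have discarded is
\[
\ll p(N)^2\big(e^{-\Delta/5}+2^{-R}\big)\ll p(N)^2e^{-\Delta/20}.
\]
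The first assertion follows on choosing $c$ so small that $cY_q\le\Delta/20$.

Now let $q\le Q$ and put $u=Q/q\ge1$. Then $(\log N)/(2q)\ge(2+8\epsilon)u\log\log N$, so that $Y_q\ge(\log N)^{8\epsilon u}$. The exponent of $q$ in $Q!$ is at most $2u$, which is below $cY_q$ once $N$ is large in terms of $\epsilon$. Summing over $q\le Q$, the proportion of entries not divisible by $Q!$ is $\ll Q\exp(-c(\log N)^{8\epsilon})$, which tends to zero.
\end{proof}

We can now state the result on the limits of this argument. Let $\mathcal T(\mu)$ be the set of all $t\ge0.99\,x\log x$ that are attainable from $\mu$. Let $D(\lambda,\mu)$ be the least number of elements that must be deleted from $\mathcal T(\mu)$ to leave a set $S$ with $\chi^{\lambda/\kappa}_S=\pm1$ for some $\kappa$. Such a set $S$ is removable, even modulo $q$. Hence no choice of $T\subset\mathcal T(\mu)$ in Proposition~\ref{prop1} can give an exponent larger than $D(\lambda,\mu)$. In particular, the proof above shows that $D(\lambda,\mu)\gg Y_q$ for almost all pairs when $Y_q\to\infty$.

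\begin{theorem}\label{thm3}
Uniformly for all odd primes $q$,
\[
\frac1{p(N)^2}\sum_{\lambda,\mu\vdash N}D(\lambda,\mu)\ll Y_q+\frac1{\log N}.
\]
\end{theorem}

Propositions~\ref{prop1} and~\ref{prop2} are proved in Section~\ref{sec3}, and Proposition~\ref{prop3} in Sections~\ref{sec4} and~\ref{sec5}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec6} and~\ref{sec7}.

\section{Proofs of Propositions~\ref{prop1} and~\ref{prop2}}\label{sec3}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $t\in T$, and write $t=kq^r$ with $q\nmid k$. The parts of $\mu$ in the class of $t$ add up to $k\ell$ for some $\ell\ge q^r$. Let $F_t$ be the product of the $P_m$ over these parts $m$. Since $P_{kq^i}\equiv P_k^{q^i}\pmod{q\Lambda}$ for all $i\ge0$, we have
\[
F_t\equiv P_k^{\ell}\equiv P_tP_k^{\ell-q^r}\pmod{q\Lambda}.
\]
Thus $F_t=P_tA_t+qB_t$ with $A_t,B_t\in\Lambda$. The elements of $T$ lie in distinct classes, so $P_\mu=C\prod_{t\in T}F_t$ for some $C\in\Lambda$. Expanding the product gives
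\[
\chi^\lambda_\mu=\sum_{S\subset T}q^{R-|S|}\Big\langle P_S\cdot C\prod_{t\in S}A_t\prod_{t\in T\setminus S}B_t,\ s_\lambda\Big\rangle.
\]
Each inner product is an integer. It vanishes when $|S|\ge j$, because $S$ is then not removable from $\lambda$. The remaining terms are all multiples of $q^{R-j+1}$.
\end{proof}

For Proposition~\ref{prop2}, and again later, we use the \emph{abacus} of a partition $\lambda$ (see~\cite[\S2.7]{JK}). Its sites are the points of $\mathbb Z+\frac12$. There is a \emph{bead} at each site $\lambda_i-i+\frac12$ with $i\ge1$, and the other sites are \emph{gaps}. The gaps are the sites $-(\lambda'_i-i+\frac12)$, where $\lambda'$ is the conjugate partition. Adding a border strip of length $t$ amounts to moving a bead from a site $v$ to a gap at $v+t$.

We also need the bound
\begin{equation}\label{eq:p}
p(N-m)\ll p(N)e^{-m/x}\qquad(m\ge0),
\end{equation}
where $p(n)=0$ for $n<0$. This follows from the Hardy--Ramanujan estimate $p(n)\asymp(n+1)^{-1}\exp(2\pi\sqrt{n/6})$ and the inequality $\sqrt{N-m}\le\sqrt N-m/(2\sqrt N)-m^2/(8N^{3/2})$; see also~\cite[Proposition 3]{PS3}.

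\begin{proof}[Proof of Proposition~\ref{prop2}]
Let $\kappa$ be a partition of size at most $N$, and let $h$ be the number of gaps $v$ in its abacus with a bead at $v+t$. These $h$ pairs of sites are disjoint, and moving all $h$ beads down gives a partition of $|\kappa|-ht$. Therefore $h\le N/t$. Each of the $t$ progressions of sites with common difference $t$ begins with beads and ends with gaps, so a bead is followed by a gap exactly once more often than a gap is followed by a bead. We recover the standard fact that a border strip of length $t$ can be added to $\kappa$ in exactly $t+h$ ways. If $t\ge\sqrt N$, this is at most $2t$.

If $S$ is removable from $\lambda$, then $\lambda$ arises from a partition of $N-\sum_{t\in S}t$ by adding border strips with lengths in $S$, in a fixed order. So there are at most $p(N-\sum_{t\in S}t)\prod_{t\in S}(2t)$ such $\lambda$, and \eqref{eq:p} completes the proof.
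\end{proof}

\section{Preliminaries for the proof of Proposition~\ref{prop3}}\label{sec4}

Following Fristedt~\cite{Fr}, consider a random partition, of unrestricted size, in which the multiplicities $m_k$ of the parts $k\ge1$ are independent, with
\[
\PP(m_k\ge n)=e^{-nk/x}\qquad(n=0,1,2,\ldots).
\]
A given partition $\mu$ occurs with probability $e^{-|\mu|/x}/F$, where $F=\prod_{k\ge1}(1-e^{-k/x})^{-1}$. We have the classical estimates $F\asymp x^{-1/2}e^{\pi^2x/6}$ and $p(N)\asymp x^{-2}e^{\pi^2x/3}$, while $N/x=\pi^2x/6$. The probability that the size is $N$ is therefore
\begin{equation}\label{eq:size}
p(N)e^{-N/x}/F\asymp x^{-3/2}.
\end{equation}
Since $Y_q$ may grow arbitrarily slowly, we cannot afford to lose a power of $x$ when conditioning on the size. Our first lemma avoids this loss. Its proof uses the elementary inequality
\begin{equation}\label{eq:dir}
n-\Big|\frac{\sin(n\theta/2)}{\sin(\theta/2)}\Big|\gg n\min(1,n^2\theta^2)\qquad(n\ge2,\ |\theta|\le\pi).
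\end{equation}

\begin{lemma}\label{lem1}
Let $I$ be a set of at least $x/10$ consecutive integers in $[1,x]$, and let $\mathcal E$ be an event determined by the $m_k$ with $k\notin I$. The number of partitions of $N$ that lie in $\mathcal E$ is $O(p(N)\PP(\mathcal E))$.
\end{lemma}

\begin{proof}
Conditional on having size $N$, our random partition is uniformly distributed. Once the $m_k$ with $k\notin I$ are given, having size $N$ prescribes the value of $\sum_{k\in I}km_k$. By \eqref{eq:size}, it is enough to show that this sum takes any given value with probability $O(x^{-3/2})$. For $k\le x$ and $w=e^{-k/x}\ge 1/e$,
\[
\big|\EE\, e^{\mathrm i\theta km_k}\big|=\Big(1+\frac{2w(1-\cos k\theta)}{(1-w)^2}\Big)^{-\frac12}\le\exp\Big(-\frac{1-\cos k\theta}4\Big).
\]
By Fourier inversion and \eqref{eq:dir}, the probability in question is at most
\[
\int_{-\pi}^{\pi}\exp\Big(-\frac14\sum_{k\in I}(1-\cos k\theta)\Big)d\theta\le\int_{-\pi}^{\pi}\exp\big(-c_0x\min(1,x^2\theta^2)\big)d\theta\ll x^{-3/2},
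\]
where $c_0>0$ is an absolute constant.
\end{proof}

To decide whether $t$ is attainable, we add up the parts equal to $t$, $t/q$, $t/q^2,\ldots$ until the total reaches $t$. The second lemma gives an exact identity for the number of steps that this takes, and replaces the estimates for partitions into powers of $q$ used in~\cite{PS1}. Like Mahler's work~\cite{Mah} on such partitions, it rests on the way their generating function transforms under scaling by $q$.

For $\sigma>0$, let $G_0,G_1,\ldots$ be independent nonnegative integer random variables with $\PP(G_i\ge n)=e^{-n\sigma/q^i}$. Let $\rho_\sigma$ be the least $r\ge0$ with $\sum_{i=0}^rG_iq^{-i}\ge1$. This is almost surely finite, since the independent events $G_i\ge q^i$ each have probability $e^{-\sigma}$.

\begin{lemma}\label{lem2}
For every $\sigma>0$,
\[
\EE\big[1-\exp(-\sigma q^{-\rho_\sigma})\big]=(1-e^{-\sigma})\exp\Big(-\Big(1-\frac1q\Big)\sigma\Big).
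\]
\end{lemma}

\begin{proof}
Let $b_r$ be the number of tuples $(n_0,\ldots,n_{r-1})$ of nonnegative integers with $s=\sum_{i<r}n_iq^{-i}<1$, so that $b_0=1$. The probability that $(G_0,\ldots,G_{r-1})$ equals a given such tuple is $e^{-\sigma s}\prod_{i<r}(1-e^{-\sigma/q^i})$. In that case $\rho_\sigma=r$ precisely when $G_r$ is at least the integer $q^r(1-s)$, which has probability $e^{-\sigma(1-s)}$. Hence
\begin{equation}\label{eq:rho}
\PP(\rho_\sigma=r)=b_re^{-\sigma}\prod_{i=0}^{r-1}\big(1-e^{-\sigma/q^i}\big).
\end{equation}
Comparing this with the same formula for $\sigma/q$, we find
\[
\big(1-e^{-\sigma/q^r}\big)\PP(\rho_\sigma=r)=(1-e^{-\sigma})e^{-\sigma+\sigma/q}\,\PP(\rho_{\sigma/q}=r).
\]
Summing over $r\ge0$ proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop3}}\label{sec5}

Let $\pi_t$ be the probability that $t$ is attainable from the random partition of Section~\ref{sec4}. Write $\Delta=\Delta(\sigma)$ and $\rho=\rho_\sigma$.

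Let $t\in W(\sigma)$, and let $q^r$ be the largest power of $q$ dividing $t$. Then $t$ is certainly attainable if $\sum_{i=0}^rq^{-i}m_{t/q^i}\ge1$. Since $t\le\sigma x$, the variable $m_{t/q^i}$ stochastically dominates $G_i$. It follows that
\[
\pi_t\ge\PP(\rho\le r)=\PP(q^\rho\mid t).
\]
The set $W(\sigma)$ contains at least $xq^{-\rho}-1$ multiples of $q^\rho$. Using $y\ge1-e^{-y}$ and Lemma~\ref{lem2}, we obtain
\[
\sum_{t\in W(\sigma)}\pi_t\ge x\,\EE[q^{-\rho}]-1\ge\frac x\sigma\,\EE\big[1-\exp(-\sigma q^{-\rho})\big]-1\ge\frac\Delta2-1.
\]

Let $X$ be the number of attainable elements of $W(\sigma)$. These elements lie in distinct classes, so $X$ is a sum of independent indicator variables. Therefore
\begin{align*}
\PP(X<\Delta/10)\le e^{\Delta/10}\,\EE\, e^{-X}
&\le\exp\Big(\frac\Delta{10}-\Big(1-\frac1e\Big)\sum_{t\in W(\sigma)}\pi_t\Big)\\
&\ll e^{-\Delta/5}.
\end{align*}

The variable $X$ depends only on those $m_k$ for which $k$ lies in one of the intervals $((\sigma-1)xq^i,\sigma xq^i]$ with $i\in\mathbb Z$. At most three of these intervals meet $[x/4,x]$, and each one that does has length $O(x/\log x)$. So $[x/4,x]$ contains at least $x/10$ consecutive integers that avoid them all. Lemma~\ref{lem1} now applies to the event $X<\Delta/10$, and Proposition~\ref{prop3} follows.\qed

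\section{Proof of Theorem~\ref{thm2}}\label{sec6}

When $q=2$ there are so many large attainable integers that $\lambda$ does not have enough outlying beads and gaps to serve them all. This allows a smaller value of $\sigma$. We take $\sigma=\log x+\log\log\log x+14$, so that
\[
\Delta=\Delta(\sigma)\asymp\frac{\sqrt x}{\log x\sqrt{\log\log x}},
\]
and we again put $R=\lceil\Delta/10\rceil$ and $j=\lceil R/2\rceil$. Let $T\subset W(\sigma)$ have $R$ elements. We shall show that only $O(p(N)e^{-R})$ partitions $\lambda$ of $N$ admit a removable $j$-element subset of $T$. Theorem~\ref{thm2} then follows from Propositions~\ref{prop1} and~\ref{prop3} exactly as in Section~\ref{sec2}.

Put
\[
A=\big\lceil x(\tfrac12\log x+3\log\log x)\big\rceil,\qquad J=\big\lceil R/\log\log x\big\rceil.
\]
Let $\omega(\lambda)$ be the number of beads above $A$ plus the number of gaps below $-A$ in the abacus of $\lambda$.

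Suppose first that $\omega(\lambda)\ge2J$. Then $\lambda$ or $\lambda'$ has at least $J$ parts of size at least $A$. Let $\alpha$ run over the partitions with exactly $J$ parts, all at least $A$. By \eqref{eq:p}, the number of such $\lambda$ is
\begin{align*}
\ll p(N)\sum_\alpha e^{-|\alpha|/x}&=p(N)e^{-JA/x}\prod_{i=1}^J(1-e^{-i/x})^{-1}\\
&\le p(N)\Big(\frac{2exe^{-A/x}}J\Big)^J.
\end{align*}
Here $xe^{-A/x}\le\sqrt x/(\log x)^3$ and $J\gg\sqrt x/(\log x\,(\log\log x)^{3/2})$. The bound is therefore at most $p(N)(\log x)^{-J}\le p(N)e^{-R}$.

Now suppose that $\omega(\lambda)<2J$, and that a given $j$-element set $S\subset T$ is removable from $\lambda$. Then $\lambda$ arises from a partition of $N-\sum_{t\in S}t$ by $j$ upward moves of beads, whose lengths come in a fixed order. An upward move never decreases $\omega$. So $\omega<2J$ at every stage, and fewer than $2J$ of the moves increase $\omega$. A move from $v$ to $v+t$ that does not increase $\omega$ must satisfy
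\[
v>A,\qquad\text{or}\qquad v+t<-A,\qquad\text{or}\qquad -A<v<A-t.
\]
The first two cases together allow fewer than $2J$ choices, and the third allows at most $2A-t\le6x\log\log x$. In all there are at most $B=7x\log\log x$ choices. For a move that increases $\omega$ there are at most $2t\le B\log x$ choices, by the proof of Proposition~\ref{prop2}. There are at most $2^j$ ways to specify which moves increase $\omega$. By \eqref{eq:p}, the number of possible $\lambda$ is thus
\[
\ll p(N)e^{-j(\sigma-1)}(2B)^j(\log x)^{2J}=p(N)\big(14e^{-13}\big)^j(\log x)^{2J}.
\]
Since $14e^{-13}<e^{-10}$ and $(\log x)^{2J}\le e^{2R}(\log x)^2\le e^{3R}$, this is at most $p(N)e^{-2R}$. Summing over the at most $2^R$ choices for $S$ gives the required bound.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec7}

In this section $q$ is odd. We first complement the lower bound of Section~\ref{sec5} with an upper bound.

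\begin{lemma}\label{lem3}
For $\sigma\ge0.99\log x$,
\[
\sum_{t\in W(\sigma)}\pi_t\ll xe^{-\sigma}+\Delta(\sigma)+\sigma x^{0.047}e^{-\sigma/20}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\sigma-1$ and $\rho=\rho_\tau$. For $t\in W(\sigma)$, the probability that there is a part $tq^i$ with $i\ge1$ is $O(e^{-\sigma})$. As $t>\tau x$, the stochastic domination in Section~\ref{sec5} is now reversed, and gives $\pi_t\le\PP(q^\rho\mid t)+O(e^{-\sigma})$. The set $W(\sigma)$ contains at most $xq^{-\rho}+1$ multiples of $q^\rho$, and contains none if $q^\rho>\sigma x$. Hence
\[
\sum_{t\in W(\sigma)}\pi_t\ll xe^{-\sigma}+x\,\EE[q^{-\rho}]+\PP(q^\rho\le\sigma x).
\]

Since $y\le2(1-e^{-y})$ for $0\le y\le1$, Lemma~\ref{lem2} shows that the values of $\rho$ with $q^\rho\ge\tau$ contribute $O(\Delta(\sigma))$ to $x\,\EE[q^{-\rho}]$. For $q^r<\tau$ we use \eqref{eq:rho} and the trivial bound $b_r\le q^{r(r-1)/2}$, which give $q^{-r}\PP(\rho=r)\le e^{-\tau}q^{r(r-3)/2}$. The terms with $r\le3$ therefore contribute $O(xe^{-\sigma})$. Terms with $r\ge4$ occur only if $q<\tau^{1/4}$, and they then contribute
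\[
\ll xe^{-\tau}\exp\big(O((\log\tau)^2)\big)\ll\frac x\tau\exp\big(-\tau+\tau^{3/4}\big)\ll\Delta(\sigma).
\]

Finally, the variables defining $\rho_\tau$ may be realized as $G_i=\lfloor E_iq^i/\tau\rfloor$, where the $E_i$ are independent exponential variables of mean $1$. By Markov's inequality,
\[
\PP(\rho<n)\le\PP(E_0+\cdots+E_{n-1}\ge\tau)\le e^{-\tau/20}(20/19)^n.
\]
We take $n=1+\lfloor\log(\sigma x)/\log3\rfloor$. As $\log(20/19)/\log3<0.047$, this gives $\PP(q^\rho\le\sigma x)\ll\sigma x^{0.047}e^{-\sigma/20}$.
\end{proof}

For $\lambda$ we use the standard model with independent beads (see, for example,~\cite{Ok}). Independently for each site $u\in\mathbb Z+\frac12$, place a bead at $u$ with probability $1/(1+e^{u/x})$. Thus a bead at $u>0$, or a gap at $u<0$, has probability $1/(1+e^{|u|/x})$.

\begin{lemma}\label{lem4}
Let $\mathcal E$ be an event in this model that is determined by the sites $u$ with $|u|>x$. The number of partitions of $N$ whose abacus lies in $\mathcal E$ is $O(p(N)\PP(\mathcal E))$.
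\end{lemma}

\begin{proof}
By the description of partitions in Frobenius coordinates, a configuration is the abacus of a partition of $N$ exactly when it has as many positive beads as negative gaps, and the absolute values of these sites sum to $N$. Each such configuration has probability $e^{-N/x}/\prod_u(1+e^{-|u|/x})$. By Jacobi's triple product identity,
\[
\prod_u\big(1+e^{-|u|/x}\big)=F\sum_{k\in\mathbb Z}e^{-k^2/(2x)}\asymp F\sqrt x.
\]
So by \eqref{eq:size} these configurations have total probability $\asymp x^{-2}$.

Put $n=\lfloor x\rfloor$, and for $1\le k\le n$ let $\eta_k$ be the indicator of a bead at $k-\frac12$. Given all the other sites, being a partition of $N$ prescribes both $\sum\eta_k$ and $\sum k\eta_k$. It is enough to show that any given pair of values has probability $O(x^{-2})$. Since $1/(1+e)\le\EE\,\eta_k\le\frac12$, we have $|\EE\, e^{\mathrm i\phi\eta_k}|\le\exp(-(1-\cos\phi)/6)$. By Fourier inversion, the probability is at most
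\[
\int_{-\pi}^\pi\int_{-\pi}^\pi\exp\Big(-\frac16\sum_{k=1}^n\big(1-\cos(\alpha+k\theta)\big)\Big)\,d\alpha\,d\theta.
\]
With $\beta=\alpha+(n+1)\theta/2$, the sum over $k$ equals
\[
n-\frac{\sin(n\theta/2)}{\sin(\theta/2)}\cos\beta\gg n\min(1,n^2\theta^2)+n\sin^2\beta,
\]
by \eqref{eq:dir}. The integral is therefore $\ll n^{-3/2}\cdot n^{-1/2}\ll x^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $Z=Y_q+1/\log N$ and $\sigma_0=\log x+\log\log x$. Let $\mathcal I$ be the set of integers in $[0.99\,x\log x,\ \sigma_0x]$; its elements lie in distinct classes.

Fix $\mu$, and put $T=\mathcal T(\mu)\cap\mathcal I$. For $t\in T$, a \emph{$t$-pair} in the abacus of $\lambda$ is a gap at $v$ together with a bead at $v+t$, where $-0.51t<v<-0.49t$. Call this pair \emph{isolated} if for every $t'\in T\setminus\{t\}$ there is neither a bead at $v+t'$ nor a gap at $v+t-t'$. Let $S$ be the set of $t\in T$ for which an isolated $t$-pair exists, and choose one such pair $(v_t,v_t+t)$ for each $t\in S$.

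By isolation these $2|S|$ sites are distinct. Moving each bead $v_t+t$ down to $v_t$ gives the abacus of a partition $\kappa$. Consider any sequence of downward moves, with lengths the elements of $S$, that leads from $\lambda$ to $\kappa$. Each move alters two sites, so each of our $2|S|$ sites is altered exactly once, and no other site is altered. The move of length $t$ therefore takes a bead $v_{t'}+t'$ to a gap of $\lambda$, and isolation forces $t'=t$. Thus the Murnaghan--Nakayama rule has a single term, and $\chi^{\lambda/\kappa}_S=\pm1$. We conclude that
\[
D(\lambda,\mu)\le|\mathcal T(\mu)\setminus T|+|T\setminus S|.
\]

Next we estimate, in the model with independent beads, the probability that a given $t\in T$ is not in $S$. There are between $t/100$ and $t$ admissible sites $v$. Each gives a $t$-pair with probability between $\frac14e^{-t/x}$ and $e^{-t/x}$, independently of the others. So the probability that there is no $t$-pair is at most $\exp(-te^{-t/x}/400)$. For $t,t'\in\mathcal I$ we have $|t-t'|\le0.011\,x\log x$, and hence
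\[
v+t'\ge0.47\,x\log x,\qquad v+t-t'\le-0.47\,x\log x.
\]
When $t'\ne t$ these two sites differ from $v$ and $v+t$. The probability that some $t$-pair is not isolated is therefore at most $te^{-t/x}\cdot2|T|x^{-0.47}\le|T|x^{-0.45}$. All these events are determined by sites with $|u|>x$, so Lemma~\ref{lem4} gives
\begin{equation}\label{eq:D}
\frac1{p(N)}\sum_{\lambda\vdash N}D(\lambda,\mu)\ll|\mathcal T(\mu)\setminus T|+\sum_{t\in T}\exp\Big(-\frac{te^{-t/x}}{400}\Big)+\frac{|T|^2}{x^{0.45}}.
\end{equation}

It remains to average over $\mu$. Any two classes together contain at most four integers in $[x/4,x]$, so Lemma~\ref{lem1} applies to events involving at most two classes. Thus $t$ is attainable from $O(p(N)\pi_t)$ partitions of $N$, and distinct $t,t'\in\mathcal I$ are both attainable from $O(p(N)\pi_t\pi_{t'})$ partitions. The average of \eqref{eq:D} is therefore
\begin{equation}\label{eq:three}
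\ll\sum_{t>\sigma_0x}\pi_t+\sum_{t\in\mathcal I}\pi_t\exp\Big(-\frac{te^{-t/x}}{400}\Big)+\frac{M+M^2}{x^{0.45}},
\end{equation}
where $M=\sum_{t\in\mathcal I}\pi_t$.

Split these sums into the sets $W(\sigma_0+i)$, where $i$ is an integer with $\sigma_0+i\ge0.99\log x$, and apply Lemma~\ref{lem3}. The last term in that lemma sums over all $i$ to $O(x^{-0.002})=O(Z)$. The other two terms are $O(Ze^{-2i/3})$ when $i\ge1$, and $O(Ze^{-i})$ when $i\le0$. Moreover $te^{-t/x}\ge0.99e^{-i}$ for $t\in\mathcal I\cap W(\sigma_0+i)$. So the first two sums in \eqref{eq:three} are $O(Z)$. Lemma~\ref{lem3} also gives $M\ll x^{1/q+0.01}$. Since $q\ge3$, the last term of \eqref{eq:three} is
\[
\ll x^{\frac2q-0.43}\le x^{\frac1q-0.09}\ll Y_q,
\]
and the proof is complete.
\end{proof}

\end{document}
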